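\documentclass[11pt]{article}
\usepackage[top=1in, left=1.3in, bottom=1in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{}[theorem]

\title{Ternary graphs without long even holes are $3$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is ternary if none of its induced cycles has length divisible by
three. It is an open problem whether all ternary graphs are $3$-colorable.
It is also open, as the case of girth four of a conjecture of Wu, Xu, and Xu,
whether all triangle-free graphs with no even hole of length at least six are
$3$-colorable. Randerath and Schiermeyer answered both questions for graphs
whose induced cycles all have length four or five. We settle the whole common
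case of the two problems: every ternary graph with no even hole of length at
least six is $3$-colorable, and has circular chromatic number less than three.
Each of the two problems remains open in general.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A graph is {\em $3$-colorable} if
its vertex set can be partitioned into three stable sets. Its {\em circular
chromatic number} $\chi_c$ is the infimum of the numbers $r$ such that its
vertices can be placed on a circle of length $r$ with adjacent vertices at
distance at least one. A {\em hole} is an induced cycle with at least four
vertices, and a {\em long even hole} is a hole of even length at least six.

A graph is {\em ternary} if it has no induced cycle of length divisible by
three. In particular, ternary graphs are triangle-free. Kalai and Meshulam
conjectured that ternary graphs have bounded chromatic number, and Bonamy,
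Charbit, and Thomass\'e \cite{BCT} proved it. No ternary graph is known to
need four colors, and the following question is open (see \cite{BCT,CSSS}).

\begin{problem}\label{ternary}
Is every ternary graph $3$-colorable?
\end{problem}

For $\ell\geq2$, write $\mathcal H_\ell$ for the family of graphs of girth
$2\ell$ with no even hole longer than $2\ell$. Wu, Xu, and Xu proposed the
following.

\begin{conjecture}\label{even}(See \cite{C2}, Conjecture 1.2.)
For each $\ell\geq2$, all graphs in $\mathcal H_\ell$ are $3$-colorable.
\end{conjecture}

Chen \cite{C2} confirmed this for $\ell\geq5$, and Wang and Wu \cite{WW} for
$\ell=4$. Chen's proof finds a vertex of degree two or a cut with at most two
vertices. As he points out, this cannot work for $\ell=2$, because
$\mathcal H_2$ contains the complete bipartite graphs. Lagoutte \cite{L}
proved that the graphs in $\mathcal H_2$ have bounded chromatic number. The
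closest earlier result that gives three colors is due to Randerath and
Schiermeyer \cite{RS}: a graph is $3$-colorable if all its induced cycles have
length $4$ or $5$. Our main result allows, in addition, holes of all the
lengths $7,11,13,17,19,\ldots$.

\begin{theorem}\label{main}
Every ternary graph $G$ with no long even hole is $3$-colorable, and
$\chi_c(G)<3$.
\end{theorem}

This does not settle Problem \ref{ternary} or the case $\ell=2$ of Conjecture
\ref{even} in full. It settles them for the graphs to which both apply. Thus a
counterexample to the first must have an even hole of length at least eight,
and a counterexample to the second must have a hole of length $9,15,21,\ldots$.
Part of our argument applies to all ternary graphs, and gives the following.
A {\em star cutset} is a set $X$ whose deletion disconnects the graph, and
which has a vertex adjacent to all other vertices of $X$.

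\begin{theorem}\label{minimal}
Let $G$ be a ternary graph that is not $3$-colorable, all of whose proper
induced subgraphs are $3$-colorable. Then $G$ has minimum degree at least four
and has no star cutset, and $|N(w)-N(u)|\geq2$ for all distinct vertices
$u,w$.
\end{theorem}

Our starting point is the method of jumps, which Chen \cite{C1}, following
Chudnovsky and Seymour \cite{CS}, used to color graphs of girth $2\ell+1$ with
no longer odd hole. A path attached to an odd hole at two nonadjacent vertices
closes two cycles of different parity. So restrictions on hole lengths leave
little room for such paths, and some vertex must have a simple neighborhood.
In \cite{C1} this vertex has degree two or lies in a small cut. Here it may
have large degree, and we add two ingredients.

The first is recoloring. Shifting colors along the orientation defined by a
$3$-coloring is a known tool (see \cite{G,CHJ}). Wrochna used it, adding one
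edge at a time, to color graphs having no cycle at all of length divisible by
three (see \cite{BMMN}). We add a whole vertex $w$ at a time. In Section 3 we
show that this can fail only if at least four jumps between neighbors of $w$
close up into a cycle of a special kind. The second ingredient is the choice
of $w$ as the last vertex of a lexicographic breadth-first search, a device
used for other hereditary classes in \cite{ACTV}. In Section 4 we show that the
search supplies one more jump, which creates a long even hole.

We expect that the restriction on odd holes is not needed, even for the
circular bound.

\begin{conjecture}
Every triangle-free graph $G$ with no long even hole has $\chi_c(G)<3$.
\end{conjecture}

\section{Preliminary}

We write $N(v)$ for the set of neighbors of a vertex $v$, and $N[v]$ for
$N(v)\cup\{v\}$. The length of a path or walk $P$ is $|P|$. For a path $P$, the
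set of its internal vertices is $P^*$, and its subpath with ends $u,v$ is
$P(u,v)$. A vertex set is {\em connected} if it induces a connected graph. All
congruences are modulo three.

Let $w$ be a vertex of a triangle-free graph. A {\em $w$-jump} is an induced
path with distinct ends in $N(w)$ and with no internal vertex in $N[w]$. It is
{\em short} if it has length two, and {\em long} otherwise. Two neighbors of
$w$ are {\em linked} if they are the ends of a short $w$-jump, that is, if they
have a common neighbor other than $w$. A $w$-jump forms a hole with $w$, and so
we have the following.

\begin{lemma}\label{length}
Let $P$ be a $w$-jump in a triangle-free graph $G$. If $G$ is ternary, then
$|P|\not\equiv1$. If $G$ has no long even hole and $P$ is long, then $|P|$ is
odd.
\end{lemma}

The next lemma is standard (compare \cite{C2}, Lemma 2.1).

\begin{lemma}\label{tree}
Any three vertices of a connected triangle-free graph lie in an induced tree.
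\end{lemma}
\begin{proof}
Let $T$ be a minimal connected induced subgraph containing the three vertices,
and suppose that $T$ has a cycle $C$. By minimality, for each vertex $u$ of
$C$, one of the three vertices is such that all paths in $T$ from it to $C$
first meet $C$ at $u$. Different vertices of $C$ give different such vertices.
So $C$ is a triangle, a contradiction.
\end{proof}

Lexicographic breadth-first search \cite{RTL} gives every connected graph a
linear order $<$ of its vertices with the following two properties (see
\cite{BDN}). Every vertex but the first has an earlier neighbor, and
\begin{itemize}
\item[(L)] if $a<b<c$, and $a$ is adjacent to $c$ but not to $b$, then some
vertex $d<a$ is adjacent to $b$ but not to $c$.
\end{itemize}
We call such an order a {\em LexBFS order}. For a vertex $v$ other than the
first, let $\pi(v)$ be its earliest neighbor, and set
$I(v):=\{u: u\leq\pi(v)\}$. The set $I(v)$ is connected. If $u<v$ and $u$ is
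not the first vertex, then $\pi(u)\leq\pi(v)$. Indeed, otherwise (L) applied to
$\pi(v)<u<v$ gives a neighbor of $u$ earlier than $\pi(u)$.

\begin{lemma}\label{order}
Let $w$ be the last vertex in a LexBFS order of a connected triangle-free
graph, and assume that $w$ has degree at least two. Then each $x\in N(w)$ is
not the first vertex, and satisfies the following.
\begin{itemize}
\item[(1)] $\pi(x)<\pi(w)\leq x$. In particular, $I(x)\cap N[w]=\emptyset$.
\item[(2)] Each vertex $v<x$ belongs to $I(x)$ or has a neighbor in $I(x)$.
\item[(3)] No vertex $y\geq x$ has a neighbor in $I(x)-\{\pi(x)\}$.
\item[(4)] If $p\notin N[w]$ and $p$ is not adjacent to $x$, then there is a
vertex $z\notin N[w]$, equal or adjacent to $p$, such that $I(x)\cup\{z,p\}$ is
connected.
\end{itemize}
\end{lemma}
\begin{proof}
If the first vertex were adjacent to $w$, then by the monotonicity of $\pi$ it
would be adjacent to all other vertices. It would then form a triangle with $w$
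and a second neighbor of $w$. So $x$ is not the first vertex. Monotonicity gives
(2), (3), and $\pi(x)\leq\pi(w)$. Equality is impossible, as $x$ and $w$ have no
common neighbor. This proves (1).

For (4), take $z:=p$ when $p<x$. When $p>x$, apply (L) to $x<p<w$ to get a
vertex $z<x$ adjacent to $p$ and not to $w$. In both cases $z<x$, and (4)
follows from (2).
\end{proof}

\section{Graphs with a positive tour}

Throughout this section, $G$ is a ternary graph. Let $c$ be a proper coloring
of an induced subgraph of $G$ with colors $0,1,2$. Direct each edge $uv$ of this
subgraph from $u$ to $v$ if $c(v)\equiv c(u)+1$. A step of a walk is
{\em backward} if it goes against the direction of its edge. Let $\beta(Q)$ be
the number of backward steps of a walk $Q$. If $Q$ goes from $u$ to $v$, then
\[c(v)-c(u)\equiv |Q|-2\beta(Q)\equiv |Q|+\beta(Q). \eqno{(3.1)}\]

\begin{lemma}\label{acyclic}
Every closed walk of positive length has a backward step.
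\end{lemma}
\begin{proof}
Otherwise there is a directed cycle. Take a shortest one. It is induced, as a
chord in either direction would give a shorter directed cycle. Its length is
divisible by three by (3.1), a contradiction.
\end{proof}

Now let $w$ be a vertex of $G$, and let $c$ be a proper coloring of $G-w$ with
colors $0,1,2$. A {\em leg} is a walk of positive length in $G-w$ that starts
and ends in $N(w)$, and meets $N(w)$ nowhere else. The {\em weight} $\psi(Q)$
of a leg $Q$ from $x$ to $y$ is the least integer that is at least $-\beta(Q)$
and is congruent to $c(x)-c(y)$. Thus $\psi(Q)\leq2$, and among legs from $x$ to
$y$, one with fewer backward steps has no smaller weight. By (3.1),
\[\psi(Q)=-\beta(Q)\ \text{ if } |Q|\equiv0,\qquad
\psi(Q)=1-\beta(Q)\ \text{ if } |Q|\equiv2. \eqno{(3.2)}\]
A {\em tour} is a closed walk made of legs $Q_1,\ldots,Q_m$, where $Q_i$ goes
from $x_i$ to $x_{i+1}$ and subscripts are read modulo $m$. The vertices $x_i$
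are its {\em spokes}. Its weight is $\sum_i\psi(Q_i)$, which is a multiple of
three. A tour is {\em positive} if its weight is positive.

\begin{lemma}\label{extend}
If there is no positive tour, then $G$ is $3$-colorable.
\end{lemma}
\begin{proof}
For $y\in N(w)$, let $f(y)$ be the maximum of $-c(x)+\sum_i\psi(Q_i)$ over all
$x\in N(w)$ and all sequences of legs $Q_i$, possibly empty, that form a walk
from $x$ to $y$. The maximum exists, because deleting a tour from such a
sequence does not decrease the sum. Note that $f(y)\equiv-c(y)$. For each leg
$Q$ from $x$ to $y$ we have $f(y)\geq f(x)+\psi(Q)\geq f(x)-\beta(Q)$. Hence
$f(y)\geq f(x)-\beta(Q)$ for every walk $Q$ in $G-w$ from $x\in N(w)$ to
$y\in N(w)$.

For a vertex $v$ in a component of $G-w$ that meets $N(w)$, let $f(v)$ be the
maximum of $f(x)-\beta(Q)$ over all $x\in N(w)$ and all walks $Q$ in $G-w$ from
$x$ to $v$. By the last paragraph, this agrees with the earlier definition on
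$N(w)$. Set $f:=0$ on the other components. If an edge is directed from $u$ to
$v$, then $f(v)\geq f(u)$ and $f(u)\geq f(v)-1$. So $c+f$, read modulo three,
increases by $1$ or $2$ along this edge. It is therefore a proper coloring of
$G-w$. It gives color $0$ to all of $N(w)$, and we give $w$ color $1$.
\end{proof}

A positive tour is {\em minimal} if it has as few legs as possible and, subject
to this, is as short as possible. Spokes $x_i,x_j$ are {\em consecutive} if
$j=i\pm1$.

\begin{lemma}\label{tour}
Let $W$ be a minimal positive tour, with legs $Q_1,\ldots,Q_m$. Then the
following hold.
\begin{itemize}
\item[(1)] The spokes are distinct, every leg is a $w$-jump, and $m\geq4$.
\item[(2)] Two spokes are linked only if they are consecutive and the leg
between them is short.
\item[(3)] If $m=4$, then $W$ is a cycle, and $Q_i\cup Q_{i+1}$ is an induced
path for each $i$.
\end{itemize}
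\end{lemma}
\begin{proof}
If a spoke were repeated, $W$ would split into two tours with fewer legs, one
of them positive. Also $m\neq1$, since a leg with equal ends has weight at most
zero. So each leg has distinct ends. Deleting a closed subwalk from a leg does
not increase its number of backward steps. Nor does replacing a subpath by a
chord: if the subpath has no backward step, then by Lemma \ref{acyclic} neither
has the chord. So, by the minimality of $W$, each leg is an induced path, and
hence a $w$-jump.

Let $k$ be the number of legs with $|Q_i|\equiv2$. By Lemma \ref{length} and
(3.2), the weight of $W$ is $k-\beta(W)$. This is at least three, and
$\beta(W)\geq1$ by Lemma \ref{acyclic}. So $m\geq k\geq4$, which proves (1).

Suppose that $g\neq w$ is adjacent to distinct spokes $x_i,x_j$. The legs
$x_igx_j$ and $x_jgx_i$ have two backward steps in total, so their weights add
up to zero by (3.2). Cut $W$ at $x_i$ and $x_j$, and close the two parts with
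these legs. This gives two tours whose weights add up to the weight of $W$. If
$x_i,x_j$ are not consecutive, both tours have fewer than $m$ legs, a
contradiction. If $j=i+1$, one tour has two legs and so is not positive. The
other is then positive, and arises from $W$ by replacing $Q_i$ with
$x_igx_{i+1}$. So $|Q_i|=2$ by minimality. This proves (2).

Assume now that $m=4$. Then $k=4$ and $\beta(W)=1$. By Lemma \ref{acyclic}, $W$
does not split into two closed walks of positive length, so it is a cycle. A
chord $uv$ splits $W$ into two cycles. When we traverse them in the direction of
$W$, they have two backward steps in total. So each has exactly one, and has
length congruent to $2$ by (3.1). Hence both paths of $W$ between $u$ and $v$
have length congruent to $1$.

Suppose that $Q_1\cup Q_2$ is not induced. Then it has a chord $uv$ with $u$ in
$Q_1-x_2$ and $v$ in $Q_2-x_2$. Choose $u$ closest to $x_1$, and then $v$
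closest to $x_3$. Then $Q_1(x_1,u)$, the edge $uv$, and $Q_2(v,x_3)$ form a
$w$-jump of length congruent to $2+2-1+1\equiv1$. This contradicts Lemma
\ref{length}, and (3) follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $w$ be a vertex, and take a $3$-coloring of $G-w$. By Lemma \ref{extend}
there is a minimal positive tour. By Lemma \ref{tour}, it has distinct spokes
$x_1,x_2,x_3,x_4$, and no vertex $u\neq w$ is adjacent to both of $x_1,x_3$ or
to both of $x_2,x_4$. So $w$ has degree at least four and $|N(w)-N(u)|\geq2$.

Next, let $u$ be a vertex of a $3$-colored induced subgraph. Add $1$ to the
color of every vertex that can be reached from $u$ by a directed path,
including $u$. No edge is directed out of this set, so the coloring stays
proper. By Lemma \ref{acyclic}, the set contains no in-neighbor of $u$. So all
neighbors of $u$ now have the same color.

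Suppose that $X$ is a star cutset with $u\in X\subseteq N[u]$. For each
component $D$ of $G-X$, the graph induced on $V(D)\cup X$ has a $3$-coloring in
which $X-\{u\}$ is monochromatic. After permuting colors, these colorings agree
on $X$, and so $G$ is $3$-colorable, a contradiction.
\end{proof}

\section{Jumps at the last vertex}

We first show that a long $w$-jump can be reached from a third neighbor of $w$
in only one way.

\begin{lemma}\label{long}
Let $G$ be a triangle-free graph with no long even hole. Let $P$ be a long
$w$-jump whose ends $a,d$ are not linked, and let $s\in N(w)-\{a,d\}$. Let $R$
be an induced path from $s$ to a vertex $v\neq s$, such that $R-s$ is disjoint
from $N[w]\cup V(P)$ and $v$ is the only vertex of $R$ with a neighbor in $P$.
If $v$ has a neighbor in $P^*$, then $v$ is adjacent to $s$ and to one of $a,d$.
\end{lemma}
\begin{proof}
Let $u$ and $u'$ be the neighbors of $v$ on $P$ that are closest to $a$ and to
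$d$, respectively. Extending $R$ along $P(u,a)$, or along $P(u',d)$, gives a
$w$-jump. If one of these two jumps is short, the lemma holds. Assume that both
are long. Then both have odd length by Lemma \ref{length}, so
$t:=|P(a,u)|+|P(u',d)|$ is even. Since $|P|$ is odd, $u\neq u'$. Since $G$ is
triangle-free, $u$ and $u'$ are nonadjacent. Since $a,d$ are not linked,
$t\neq0$. Hence $P(a,u)$, $P(u',d)$, $v$ and $w$ form an even hole of length
$t+4\geq6$, a contradiction.
\end{proof}

The next lemma is the first place where we use the order.

\begin{lemma}\label{three}
Let $G$ be a connected triangle-free graph with no long even hole, and let $w$
be the last vertex in a LexBFS order of $G$. Let $a,b,c$ be distinct neighbors
of $w$ such that $a<b$, and $c$ is linked to neither $a$ nor $b$. Then $\pi(b)$
is adjacent to $a$.
\end{lemma}
\begin{proof}
Suppose not. Then $\pi(a)<\pi(b)$, so $\pi(a)$ is not adjacent to $b$. As $c$ is
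linked to neither $a$ nor $b$, each of $\pi(a),\pi(b),\pi(c)$ has exactly one
neighbor in $\{a,b,c\}$. Let $x$ be the earliest of $a,b,c$, and set
$Z:=I(x)\cup\{\pi(a),\pi(b),\pi(c)\}$. By Lemma \ref{order} (1) and (2), $Z$ is
connected and disjoint from $N[w]$. By Lemma \ref{order} (3), the only
neighbors of $a,b,c$ in $Z$ are $\pi(a),\pi(b),\pi(c)$, respectively.

By Lemma \ref{tree}, $Z$ contains an induced tree through these three vertices.
Adding $a,b,c$ as leaves gives a tree in which the three paths between $a,b,c$
are long $w$-jumps. All three have odd length by Lemma \ref{length}. But the
three distances between three vertices of a tree have an even sum, a
contradiction.
\end{proof}

\begin{theorem}\label{final}
Let $G$ be a connected ternary graph with no long even hole, and let $w$ be the
last vertex in a LexBFS order of $G$. Then no $3$-coloring of $G-w$ has a
positive tour.
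\end{theorem}
\begin{proof}
Suppose that some $3$-coloring has a positive tour, and let $W$ be a minimal
one, with spokes $x_1,\ldots,x_m$. By Lemma \ref{tour} (1), $m\geq4$, so Lemma
\ref{order} applies to $w$.

\begin{claim}\label{four}
$m=4$, and some two opposite legs of $W$ are short.
\end{claim}
\begin{proof}[Subproof.]
Suppose that $m\geq5$, and let $x_j$ be the latest spoke in the order. By Lemma
\ref{tour} (2), the spoke $x_{j+3}$ is linked to neither $x_j$ nor $x_{j+1}$. So
$\pi(x_j)$ is adjacent to $x_{j+1}$ by Lemma \ref{three}. In the same way, using
$x_{j-3}$, it is adjacent to $x_{j-1}$. Then $x_{j-1}$ and $x_{j+1}$ are linked,
contrary to Lemma \ref{tour} (2). So $m=4$.

If two consecutive legs were long, then no two of their three spokes would be
linked, by Lemma \ref{tour} (2). This is impossible by Lemma \ref{three}. So one
of any two consecutive legs is short, and the claim follows.
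\end{proof}

From now on we do not use the coloring or the direction of $W$. Name the spokes
$a,b,c,d$ in cyclic order, so that the legs are
\[agb,\qquad P \text{ from $b$ to $c$},\qquad chd,\qquad
P' \text{ from $d$ to $a$}.\]
By Lemma \ref{tour} (2), $a,c$ are not linked and $b,d$ are not linked. By Lemma
\ref{tour} (3), $W$ is a cycle, and each of its chords is $gh$ or joins $P^*$ to
$(P')^*$. When $P$ is short, we write $P=bpc$.

\begin{claim}\label{six}
If $P$ is short, then no vertex $v\notin N[w]$ is adjacent both to $p$ and to
one of $g,h$.
\end{claim}
\begin{proof}[Subproof.]
Otherwise $wagvpcw$ or $wdhvpbw$ is a hole of length six.
\end{proof}

\begin{claim}\label{hole}
If $P'$ is long, then $W$ is a hole and $P$ is short.
\end{claim}
\begin{proof}[Subproof.]
The length of $P'$ is odd, and $a,d$ are not linked. If $gh$ is an edge, then
$P'$ and $aghd$ form a long even hole. Suppose that some vertex of $P^*$ has a
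neighbor in $P'$, and let $v$ be the one closest to $b$ along $P$. Then $v$ is
adjacent to neither $a$ nor $d$, so Lemma \ref{long} fails for the path
$P(b,v)$. Hence $W$ is a hole. Its length $|P|+|P'|+4$ must be odd. So $|P|$ is
even, and $P$ is short by Lemma \ref{length}.
\end{proof}

\begin{claim}\label{short}
All four legs of $W$ are short.
\end{claim}
\begin{proof}[Subproof.]
Suppose not. By symmetry we may assume that $P'$ is long. By \ref{hole}, $W$ is
a hole and $P=bpc$. Let $L$ be the path $W-\{b,p,c\}$, which consists of $P'$
and the edges $ga$ and $dh$. By Lemma \ref{order} (1) and (4), the vertices $p$
and $\pi(a)$ lie in the same component of $G-N[w]$. So there is a path in
$G-N[w]$ from $p$ to a vertex with a neighbor in $L$. Let $R$ be a shortest such
path, and let $v$ be its last vertex. Since $p$ has no neighbor in $L$, the path
$R$ is disjoint from $L$, and $v$ is its only vertex with a neighbor in $L$. For
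$s\in\{b,c\}$, let $R_s$ be an induced path from $s$ to $v$ with vertices in
$V(R)\cup\{s\}$.

Suppose that $v$ has a neighbor in $(P')^*$. By Lemma \ref{long}, applied to
$R_b$ and to $R_c$, the vertex $v$ is adjacent to $b$, to $c$, and to one of
$a,d$. Then $a,c$ or $b,d$ are linked, a contradiction. So the neighbors of $v$
in $L$ lie in $\{g,a,d,h\}$.

We show that there is only one. The vertex $v$ is not adjacent to both $g,a$ or
to both $d,h$, as $G$ is triangle-free. It is not adjacent to both $a,d$, as
these are not linked. If it were adjacent to both $g,d$ or to both $a,h$, it
would lie in an even hole of length $|P'|+3\geq6$. If it were adjacent to both
$g,h$, then $vgbpchv$ would be a hole of length six, since $v$ is not adjacent
to $p$ by \ref{six}.

By symmetry we may therefore assume that the only neighbor of $v$ in $L$ is $a$
or $g$. Extend $R_c$ by $va$ or by $vga$ to a $w$-jump $J$ from $c$ to $a$. Since
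$a,c$ are not linked, $J$ is long, and so $|J|$ is odd. No vertex of $J^*$ has a
neighbor in $P'-a$ or is adjacent to $h$. Hence $J$, $P'$ and $dhc$ form an even
hole of length $|J|+|P'|+2\geq8$, a contradiction.
\end{proof}

By \ref{short}, $W$ has length eight, so it has a chord. This chord joins the
middle vertices of two opposite legs. After renaming, we may assume that it is
$gh$. Then $C:=bpchgb$ is a hole of length five. The notation is still symmetric
in the four spokes, so we may also assume that $a$ is the earliest of them.

By Lemma \ref{order} (4), there is a vertex $z\notin N[w]$, equal or adjacent to
$p$, such that $Z:=I(a)\cup\{z,p\}$ is connected. The set $Z$ is disjoint from
$N[w]$ and contains $\pi(a)$. Let $R$ be a shortest path in $Z$ from $p$ to a
vertex with a neighbor in $\{a,g,h\}$, and let $v$ be its last vertex. Since $p$
has no neighbor in $\{a,g,h\}$, we have $v\neq p$, the path $R$ avoids $g$ and
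$h$, and $v$ is the only vertex of $R$ with a neighbor in $\{a,g,h\}$.

\begin{claim}\label{clean}
No vertex of $R-p$ is adjacent to $c$. If one is adjacent to $b$, then it is
$v$, and $v$ is adjacent to $a$.
\end{claim}
\begin{proof}[Subproof.]
If $z\neq p$, then $z$ is adjacent to $p$, and hence to neither $b$ nor $c$.
Since $a<b$ and $a<c$, Lemma \ref{order} (3) shows that the only vertex of
$I(a)$ that can be adjacent to $b$ or $c$ is $\pi(a)$. This vertex is adjacent to
$a$. So it is not adjacent to $c$, and it can lie on $R$ only as $v$.
\end{proof}

First suppose that $v$ is not adjacent to $a$. Then $v$ is adjacent to exactly
one of $g,h$, and $|R|\geq2$ by \ref{six}. By \ref{clean}, the path $R$ together
with the edge from $v$ to $g$ or $h$ has no internal vertex with a further
neighbor in $C$. This path has length $|R|+1\geq3$, and its ends are joined in
$C$ by paths of lengths two and three. So $G$ has holes of lengths $|R|+3$ and
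$|R|+4$. One of them is a long even hole, a contradiction.

Hence $v$ is adjacent to $a$, and so not to $g$. By \ref{clean}, the edge $cp$,
the path $R$ and the edge $va$ form a long $w$-jump. So $|R|$ is odd. If $v$ is
adjacent to $h$, then $|R|\geq3$ by \ref{six}, and $R$ and $vhcp$ form an even
hole of length $|R|+3\geq6$. Otherwise $R$ and $vaghcp$ form an even hole of
length $|R|+5\geq6$. This contradiction proves Theorem \ref{final}.
\end{proof}

It remains to deduce Theorem \ref{main}, which we state again.

\begin{theorem}
Every ternary graph $G$ with no long even hole is $3$-colorable, and
$\chi_c(G)<3$.
\end{theorem}
\begin{proof}
We prove the first assertion by induction on $n:=|V(G)|$. We may assume that $G$
is connected and $n\geq2$. Let $w$ be the last vertex in a LexBFS order of $G$.
By induction, $G-w$ has a $3$-coloring. This coloring has no positive tour by
Theorem \ref{final}, so $G$ is $3$-colorable by Lemma \ref{extend}.

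For the second assertion we use the argument of Guichard \cite{G}. Take a
$3$-coloring $c$ of $G$. By Lemma \ref{acyclic}, there is a bijection
$t:V(G)\to\{1,\ldots,n\}$ that increases along every directed edge. Set
$\varepsilon:=1/(n+1)$, and place each vertex $v$ at $c(v)+\varepsilon t(v)$ on
the circle $\mathbb R/3\mathbb Z$. Along a directed edge, the position advances by
at least $1+\varepsilon$ and by at most $2-\varepsilon$. So adjacent vertices are
at distance at least $1+\varepsilon$, and $\chi_c(G)\leq3/(1+\varepsilon)<3$.
\end{proof}

\end{document}
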